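\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\let\la=\langle
\let\ra=\rangle
\numberwithin{equation}{section}

\begin{document}

\title[Homotopy groups as centers]{Homotopy groups of finite complexes as centers of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every connected finite complex $X$ and every $n\geq2$, we write down a finite presentation of a group with center $\pi_n(X)$. The fundamental group of $X$ is arbitrary. For $\pi_n(S^k)$, the numbers of generators and relations can be made independent of $n$ and $k$, with total length $O(\log n+\log k)$, and this growth in $n$ is optimal. We also construct one finitely presented group with center $\bigoplus_{n,k\geq2}\pi_n(S^k)$.
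\end{abstract}

\maketitle

\section{Introduction}

In this article we describe the homotopy groups of spheres, and of all finite complexes, as centers of groups given by finitely many explicit generators and relations.

Descriptions of homotopy groups as centers begin with Wu~\cite{Wu}, who identified $\pi_n(S^2)$ with the center of a free group modulo a symmetric commutator subgroup. Mikhailov and Wu~\cite{MW1} proved that, for $k\geq3$ and $(n,k)\neq(3,3)$, the group $\pi_n(S^k)$ is the center of a quotient
\begin{equation}\label{MWgroup}
(P_n\ast_{Q_{n,k}}P_n)/[R_{i,j}\mid 1\leq i<j\leq n]_S
\end{equation}
of an amalgam of pure braid groups. They also treated Moore spaces and indicated an extension to other finite complexes. These groups are finitely generated, but they are defined by infinitely many relations. In~\cite{MW2} the same authors point out that the relations do not follow from finitely many, and ask for which $X$ and $n$ one can construct a \emph{finitely presented} group with center $\pi_n(X)$. They construct virtually nilpotent examples for $X=\Sigma K(A,1)$ with $A$ finite abelian. A construction of Li and Wu~\cite{LW}, corrected in~\cite{MW2}, gives the center $\pi_n(S^2)\times\Z$.

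The question is one of construction rather than existence. Indeed, $\pi_n(S^k)$ is its own center, and Ould Houcine~\cite{OH} showed that every finitely generated recursively presented group embeds in a finitely presented group with the same center (see also~\cite{OOH}). That route passes through Higman's embedding theorem~\cite{Higman}, for which see~\cite{Mik} for an algorithmic version. What one wants is a presentation that can be read off from $X$ and $n$, with no knowledge of $\pi_n(X)$ and no encoding of an enumeration of relations.

For spheres, such a presentation takes a few lines. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The free group on a set $S$ is $\Fr(S)$, and the center of a group $G$ is $Z(G)$. Fix $k\geq2$. Let $I_n$ be the set of nondecreasing words of length $n$ in the letters $1,\ldots,k$ in which every letter occurs. Let $w(j)$ be the word $w$ with its $j$th entry deleted.
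\begin{enumerate}
\item[]\textbf{Step 1.} Form the direct product of $n+3$ free groups
$$
\Fr(a_w\mid w\in I_n)\times\Fr(b_w\mid w\in I_n)\times\Fr(c_w\mid w\in I_n)\times\prod_{j=1}^n\Fr(p_{j,v}\mid v\in I_{n-1}\cup I_n).
$$
A symbol indexed by a word that misses a letter stands for $1$. For $w\in I_n\cup I_{n+1}$ put $\mathbf p(w)=p_{1,w(1)}p_{2,w(2)}\cdots p_{n,w(n)}$.
\item[]\textbf{Step 2.} Adjoin three generators $r,s,u$ and the relations
\begin{align*}
&(a_wb_w)^r=(b_wc_w)^s=\mathbf p(w),\quad [c_w,r]=[a_w,s]=[c_w,u]=1 &&(w\in I_n),\\
&[\mathbf p(w),u]=a_{w(n+1)} &&(w\in I_{n+1}).
\end{align*}
\end{enumerate}
Call the resulting finitely presented group $\Gamma_{n,k}$.

\begin{thm}\label{thmA}
The center of $\Gamma_{n,k}$ is isomorphic to $\pi_n(S^k)$ for all $n,k\geq2$.
\end{thm}

The method of~\cite{Wu,MW1,MW2} needs the fundamental group to act trivially on $\pi_n(X)$. Our main theorem has no such hypothesis, and answers the question of~\cite{MW2} for all finite complexes. The \emph{length} of a presentation is the number of generators plus the sum of the lengths of the relators.

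\begin{thm}\label{thmB}
Let $n\geq2$, and let $X$ be a simplicial set with one vertex and a finite number $N$ of $(n+1)$-simplices. The group $\Gamma_n(X)$ defined in Subsection~\ref{general} from the face maps of $X$ has center isomorphic to $\pi_n(X)$. Its presentation has $O(nN)$ generators and length $O(n^2N^2)$.
\end{thm}

\noindent\textbf{Note.} This covers every connected CW complex with finite $(n+1)$-skeleton: replace that skeleton by a finite simplicial complex and collapse a maximal tree. The center may be infinitely generated, as it is for $S^1\vee S^2$.

These presentations grow with $n$. It turns out that a single finite presentation can account for all dimensions.

\begin{thm}\label{thmC}
The construction of Section~\ref{section4} gives the following.
\begin{enumerate}
\item[1)] A finite presentation of a group with center $\bigoplus_{n,k\geq2}\pi_n(S^k)$.
\item[2)] For $n,k\geq2$, a presentation of length $O(\log n+\log k)$ of a group with center $\pi_n(S^k)$. The numbers of generators and relations do not depend on $n$ or $k$.
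\item[3)] For each connected finite simplicial complex $X$, a finite presentation of a group with center $\bigoplus_{n\geq2}\pi_n(X)$, and presentations of length $O_X(\log n)$ of groups with center $\pi_n(X)$, $n\geq2$, whose numbers of generators and relations do not depend on $n$.
\end{enumerate}
For fixed $k$, no family of presentations with boundedly many generators and with centers $\pi_n(S^k)$ has length $o(\log n)$.
\end{thm}

Finally, the virtual nilpotence obtained in~\cite{MW2} for $\Sigma K(A,1)$ can be achieved for every simply connected space of finite type, at the cost of a much longer presentation.

\begin{thm}\label{thmD}
If $X$ in Theorem~\ref{thmB} is simply connected, then $\pi_n(X)$ is the center of the explicitly and finitely presented virtually nilpotent group of Section~\ref{section5}.
\end{thm}

We comment on the methods. The earlier descriptions rest on finding generators for the Moore boundaries of a simplicial group. We use only that the cycles are a kernel and the boundaries are the image of a kernel. Identifying two homomorphisms on finitely many generators forces each to vanish on the kernel of the other. This is the idea of Higman's rope trick~\cite{Higman}, and our letter $u$ is a form of that trick. The letters $r,s$ and the three commuting copies serve to make the cycles central while excluding every other element from the center. Section~\ref{section4} borrows two further ideas: coding words by exponents in HNN extensions~\cite{Higman,AC}, and Thompson groups with labels~\cite{Tan}. As with the earlier descriptions, we do not compute any new homotopy group.

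Section~\ref{section2} contains the group theory. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{section3}, Theorem~\ref{thmC} in Section~\ref{section4}, and Theorem~\ref{thmD} in Section~\ref{section5}.

\section{HNN Extensions with Prescribed Center}\label{section2}

We use Britton's lemma~\cite[Chapter IV]{LS} throughout. The base group embeds in an HNN extension, and a reduced word that contains a stable letter does not lie in the base group. Here a word is \emph{reduced} if it has no subword $t^{-1}gt$ or $tgt^{-1}$ with $g$ in the domain or the range, respectively, of the isomorphism attached to the stable letter $t$.

\subsection{A construction with three stable letters}
Consider group homomorphisms
$$
d\colon F'\to F,\qquad \partial\colon F\to P,\qquad \delta\colon F'\to P\qquad\text{with}\quad d(\Ker\delta)\leq\Ker\partial.
$$
For $x\in F$, let $x_1,x_2,x_3$ be its copies in $F^3$. Define $\Gamma(d,\partial,\delta)$ by adjoining to $F^3\times P$ the generators $r,s,u$ and the relations
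\begin{align}
(x_1x_2)^r&=\partial x,& x_3^r&=x_3,\label{relr}\\
(x_2x_3)^s&=\partial x,& x_1^s&=x_1,\label{rels}\\
(\delta y)^u&=(dy)_1\,\delta y,& x_3^u&=x_3,\label{relu}
\end{align}
where $x$ and $y$ run through generators of $F$ and $F'$. This is a finite presentation if $F$ and $P$ are finitely presented and $F'$ is finitely generated.

\begin{prop}\label{three}
Let $K=\Ker\partial$ and $B=[K,F]\,d(\Ker\delta)$. The map $x\mapsto x_1$ embeds $F/B$ in $\Gamma=\Gamma(d,\partial,\delta)$ and carries $K/B$ onto $Z(\Gamma)$.
\end{prop}

\begin{proof}
Since $[K,F]\leq B\leq K$, the subgroup $B$ is normal, and $A=K/B$ is central in $E=F/B$.

Both sides of each relation are homomorphisms in $x$ or $y$, so the relations hold for all $x\in F$ and $y\in F'$. For $z\in K$ they give $z_1z_2=z_2z_3=1$. Thus $z_1=z_3$, and this element commutes with the first copy of $F$. For $y\in\Ker\delta$ they give $(dy)_1=1$. So the first copy of $B$ is trivial in $\Gamma$, and hence so are the other two. Without changing $\Gamma$ we may therefore replace $F^3$ by
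$$
C=E^3/\{(a,ab,b)\mid a,b\in A\}.
$$
The following facts are immediate from this formula.
\begin{enumerate}
\item[(i)] The three copies $E_1,E_2,E_3$ of $E$ embed in $C$, and $E_1\cap E_3$ consists of the elements $a_1=a_3$ with $a\in A$.
\item[(ii)] The homomorphisms $E\times E\to C$ that send $(x,e)$ to $x_1x_2e_3$ and to $e_1x_2x_3$ both have kernel $A\times1$.
\end{enumerate}
Since $\partial$ embeds $E/A$ in $P$, the rules
$$
r\colon x_1x_2e_3\mapsto e_3\,\partial x,\qquad s\colon e_1x_2x_3\mapsto e_1\,\partial x
$$
are isomorphisms between subgroups of $C\times P$. So is the rule
$$
u\colon e_3\,\delta y\mapsto(dy)_1e_3\,\delta y.
$$
It is well defined because $\delta y=1$ implies $dy=1$ in $E$. It is injective because a trivial image forces $\delta y=1$, then $dy=1$ in $E$, and then $e=1$. Relations (\ref{relr})--(\ref{relu}) now say exactly that $\Gamma$ is the HNN extension of $C\times P$ along these three isomorphisms. In particular $E_1$ embeds in $\Gamma$.

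An element $a_1=a_3$ with $a\in A$ is central in $C\times P$ and commutes with $r,s,u$. So it is central in $\Gamma$.

Conversely, write $g\in Z(\Gamma)$ as a reduced word. If it contains a stable letter, choose $v\in\{r,s,u\}$ different from its first and last stable letters, disregarding signs. Then $g^{-1}v^{-1}gv$ is reduced, hence nontrivial, which is a contradiction. So $g\in C\times P$. Since $g^r=g$, the element $g$ lies in both the domain and the range of $r$. The domain lies in $C$, and the range meets $C$ in $E_3$. Thus $g\in E_3$. The letter $s$ gives $g\in E_1$ in the same way, and (i) completes the proof.
\end{proof}

\subsection{Removing the conjugation action}
Proposition~\ref{three} divides out the action of $F$ on $K$. One more letter avoids this loss. For a subgroup $H\leq F$, put $\tilde F=F\ast\la t\ra$, and let $\tilde H$ be the normal closure in $\tilde F$ of the elements $[h,t]$, $h\in H$. We write $F_H=\tilde F/\tilde H$ for the HNN extension in which $t$ centralizes $H$.

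\begin{lem}\label{untwist}
The map $h\mapsto[h,t]$ induces an isomorphism $H^{\mathrm{ab}}\cong\tilde H/[\tilde H,\tilde F]$.
\end{lem}

\begin{proof}
The identity $[hh',t]=[h,t]^{h'}[h',t]$ shows that the map is a homomorphism, and it is clearly onto. Form the HNN extension of $F\times H^{\mathrm{ab}}$ in which $t$ acts on the subgroup $H\times H^{\mathrm{ab}}$ by the automorphism $(h,c)\mapsto(h,c+\bar h)$. The group $H^{\mathrm{ab}}$ embeds centrally in this extension, and $[h,t]=\bar h$ there. The evident map from $\tilde F$ to the extension therefore induces a left inverse $\tilde H/[\tilde H,\tilde F]\to H^{\mathrm{ab}}$.
\end{proof}

A \emph{test} for $H\leq F$ is a homomorphism $\phi\colon F\to L$ to a finitely presented group, together with a finitely generated subgroup $M\leq L$ such that $H=\phi^{-1}(M)$. A test witnesses that $H$ is benign in Higman's sense. The direct product of tests for two subgroups is a test for their intersection.

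Let $d\colon F'\to F$ be a homomorphism of finitely presented groups. Let $(\phi,L,M)$ and $(\phi',L',M')$ be tests for subgroups $H\leq F$ and $H'\leq F'$ with $d(H')\leq H$. Put
$$
P=F\times L_M\times F'\times L'_{M'}.
$$
Extend $d$ to $\tilde d\colon\tilde F'\to\tilde F$ by $\tilde dt=t$. Define $\partial\colon\tilde F\to P$ and $\delta\colon\tilde F'\to P$ by
\begin{equation}\label{maps}
\begin{aligned}
\partial x&=(x,\phi x,1,1),&\partial t&=(1,t,1,1),\\
\delta y&=(1,1,y,\phi'y),&\delta t&=(1,1,1,t).
\end{aligned}
\end{equation}

\begin{prop}\label{tests}
The finitely presented group $\Gamma(\tilde d,\partial,\delta)$ has center isomorphic to $H/[H,H]\,d(H')$.
\end{prop}

\begin{proof}
The map $\partial$ factors through $F_H$. Since $H=\phi^{-1}(M)$, it sends reduced words of $F_H$ to reduced words of $L_M$. It is injective on $F$ because of the first coordinate. By Britton's lemma it is injective on $F_H$, so $\Ker\partial=\tilde H$. Likewise $\Ker\delta=\tilde H'$. By Proposition~\ref{three} the center is $\tilde H/[\tilde H,\tilde F]\,\tilde d(\tilde H')$. Modulo $[\tilde H,\tilde F]$, the group $\tilde d(\tilde H')$ is generated by the elements $[dh',t]$ with $h'\in H'$. Now apply Lemma~\ref{untwist}.
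\end{proof}

\section{Description of Homotopy Groups and Proofs of Theorems~\ref{thmA} and~\ref{thmB}}\label{section3}

Let $G$ be a simplicial group and let $m=n-1\geq1$. Consider the homomorphisms
\begin{equation}\label{moore}
\begin{gathered}
\phi=(d_0,\ldots,d_m)\colon G_m\to(G_{m-1})^n,\qquad
\phi'=(d_0,\ldots,d_m)\colon G_{m+1}\to(G_m)^n,\\
d=d_{m+1}\colon G_{m+1}\to G_m.
\end{gathered}
\end{equation}
The Moore cycles, chains and boundaries are $\calZ_mG=\Ker\phi$, $N_{m+1}G=\Ker\phi'$ and $\calB_mG=d(N_{m+1}G)$. We need two standard facts; see~\cite{Curtis2} and~\cite[Section 2]{Wu}. First, $\calB_mG$ consists of the null-homotopic cycles, so $\pi_m(G)=\calZ_mG/\calB_mG$. Second, the conjugation action of $G_m$ on this quotient factors through $\pi_0(G)$. In particular,
\begin{equation}\label{central}
[\calZ_mG,G_m]\leq\calB_mG\qquad\text{if }\pi_0(G)=1.
\end{equation}

\subsection{Proof of Theorem~\ref{thmA}}
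Suppose that $\pi_0(G)=1$. Regard both $\phi$ and $\phi'$ as maps to $P=(G_{m-1}\ast G_m)^n$. By (\ref{central}) and Proposition~\ref{three}, the group $\Gamma(d,\phi,\phi')$ contains $G_m/\calB_mG$ and has center $\pi_m(G)$.

Take for $G$ Milnor's construction on $\Delta[k-1]/\partial\Delta[k-1]$, which is a model for $\Omega S^k$~\cite{Curtis2}. Then $G_i=\Fr(I_{i+1})$, the face $d_{j-1}$ sends $w$ to $w(j)$, and $G_0=1$. Write $a_w,b_w,c_w$ for the three copies of $w\in I_n$. Relations (\ref{relr})--(\ref{relu}) become those of Step~2. Hence $Z(\Gamma_{n,k})\cong\pi_{n-1}(\Omega S^k)=\pi_n(S^k)$.\hfill$\Box$

\begin{rem}
{\rm The same argument applies to the braid model $G=\mathcal T(S^k;\alpha)$ of~\cite{MW1}. Its terms are finitely presented, and $G_{n-1}/\calB_{n-1}G$ is the group (\ref{MWgroup}). So (\ref{MWgroup}) embeds in an explicit finitely presented group with center $\pi_n(S^k)$, and the case $n=k=3$ is no longer an exception.}
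\end{rem}

\subsection{Proof of Theorem~\ref{thmB}}\label{general}
Let $G$ be Kan's loop group of $X$~\cite{Kan,Curtis2}. The group $G_i$ is free on symbols $\bar x$, $x\in X_{i+1}$, except that $\bar x=1$ for $x\in s_0X_i$. Its faces are
$$
d_0\bar x=\overline{d_1x}\,(\overline{d_0x})^{-1},\qquad d_j\bar x=\overline{d_{j+1}x}\quad(j>0),
$$
and $\pi_m(G)\cong\pi_n(X)$. The maps $\phi,\phi'$ of (\ref{moore}), with $M=M'=1$, are tests for $H=\calZ_mG$ and $H'=N_{m+1}G$. Define $\Gamma_n(X)$ to be the group of Proposition~\ref{tests}. Explicitly, it is obtained from
$$
(G_{n-1}\ast\Z)^3\times G_{n-1}\times\big((G_{n-2})^n\ast\Z\big)\times G_n\times\big((G_{n-1})^n\ast\Z\big)
$$
by adjoining $r,s,u$ and imposing (\ref{relr})--(\ref{relu}) for the maps (\ref{maps}). Since $m\geq1$, the group $H/d(H')=\pi_m(G)$ is abelian. So $Z(\Gamma_n(X))\cong\pi_n(X)$.

The free groups $G_{n-2},G_{n-1},G_n$ have rank at most $N$. Thus there are $O(nN)$ generators. The relations are commutators of pairs of generators, together with $O(N)$ relations of length $O(n)$.\hfill$\Box$

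\section{Description of All Homotopy Groups at Once and Proof of Theorem~\ref{thmC}}\label{section4}

We shall place the cycles of all dimensions in one free group of finite rank, and apply Proposition~\ref{tests} once. Let $\Sigma$ be a finite alphabet and let $\Sigma^*$ be the set of positive words in $\Sigma$, including the empty word. Put
$$
F=\Fr(\{a_1,\ldots,a_\ell\}\sqcup\Sigma).
$$
The elements $a_j^w$, $w\in\Sigma^*$, freely generate a subgroup $F^+$ of $F$.

\subsection{Some technical lemmas}
A subset of $\Sigma^*$ is \emph{regular} if it is accepted by a finite automaton.

\begin{lem}\label{automaton}
Automata for regular sets $\mathcal K_1,\ldots,\mathcal K_\ell\subseteq\Sigma^*$ give an explicit test for the subgroup $\la a_j^w\mid 1\leq j\leq\ell,\ w\in\mathcal K_j\ra$ of $F$.
\end{lem}

\begin{proof}
Take the disjoint union of complete deterministic automata for the sets $\mathcal K_j$. It has a set of states $S$, transitions $(e,x)\mapsto e\cdot x$, initial states $e_1,\ldots,e_\ell$, and a set $S_0$ of accepting states. Number the pairs $(e,x)\in S\times\Sigma$ by distinct digits $\nu(e,x)\in\{1,\ldots,h-1\}$, where $h=|S||\Sigma|+1$. For $x\in\Sigma$, define an endomorphism of $U=\Fr(S\sqcup\{b\})$ by
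$$
\theta_x(b)=b^h,\qquad\theta_x(e)=(e\cdot x)^{b^{\nu(e,x)}}.
$$
The normal closure $U_0$ of $S$ has the basis $\{e^{b^i}\mid e\in S,\ i\in\Z\}$, and
$$
\theta_x(e^{b^i})=(e\cdot x)^{b^{hi+\nu(e,x)}}.
$$
So $\theta_x$ maps this basis injectively into itself. It is also injective on $U/U_0=\Z$. Hence $\theta_x$ is injective and $\theta_x(U)\cap U_0=\theta_x(U_0)$. We claim that the following is a test:
\begin{gather*}
L=\la U,\Sigma\mid y^x=\theta_x(y)\text{ for }y\in S\cup\{b\},\ x\in\Sigma\ra,\\
M=\la S_0,b\ra,\qquad\phi(a_j)=e_j,\qquad\phi(x)=x.
\end{gather*}

We have $\phi(a_j^w)=(e_j\cdot w)^{b^i}$, where the base $h$ digits of $i$ list the transitions made in reading $w$. Thus $\phi$ maps the basis of $F^+$ injectively into the basis of $U_0$. The last digit shows that $\phi(a_j^w)\in\theta_x(U_0)$ only if $w$ ends in $x$. Since $\theta_x(U_0)$ is generated by a part of the basis,
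\begin{equation}\label{pinch}
g\in F^+\text{ and }\phi(g)\in\theta_x(U)\quad\Longrightarrow\quad xgx^{-1}\in F^+.
\end{equation}
Now suppose that $g\in F$ and $\phi(g)\in M$. Write $g=g_0x_1^{\pm1}g_1\cdots x_p^{\pm1}g_p$ with $g_i\in F^+$, $x_i\in\Sigma$ and $p$ minimal. By (\ref{pinch}) and the inclusions $x^{-1}F^+x\leq F^+$, the image of this word is reduced in the HNN extension $L$. Hence $p=0$ and $g\in F^+$. Finally, $M\cap U_0$ is generated by the basis elements $e^{b^i}$ with $e\in S_0$. So an element of $F^+$ maps into $M$ exactly when it involves only those $a_j^w$ with $w\in\mathcal K_j$.
\end{proof}

For a group $\Lambda$, an element $g\in\Lambda$ and a set of positions $I$, let $g_I$ be the function equal to $g$ on $I$ and to $1$ elsewhere. Consider the group of functions $\Z\to\Lambda$ that are eventually constant in each direction. Let $\calS(\Lambda)$ be its semidirect product with an infinite cyclic group $\la\tau\ra$, where $(g_I)^\tau=g_{I+1}$.

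Given a finite presentation of $\Lambda$, let $\Lambda^-$ and $\Lambda^+$ be two copies of $\Lambda$. Define the finitely presented group $W(\Lambda)$ by adjoining to $\Lambda^-\times\Lambda^+$ two generators $\tau,\sigma$ and the relations
\begin{gather}
[g^-g^+,\tau]=[g^-,\sigma]=[g^-,(h^+)^\tau]=1,\label{W1}\\
y^{\tau\sigma}=y^{\tau^2},\qquad y^{\tau^2\sigma}=y^{\tau^3}\qquad(y=g^+\text{ or }y=\sigma),\label{W2}
\end{gather}
where $g,h$ run through the generators of $\Lambda$.

\begin{lem}\label{steps}
There is an embedding $\calS(\Lambda)\to W(\Lambda)$ with $g_{(-\infty,0)}\mapsto g^-$, $g_{[0,\infty)}\mapsto g^+$ and $\tau\mapsto\tau$.
\end{lem}

\begin{proof}
Let $\tau$ act on $\mathbb R$ by $\xi\mapsto\xi+1$. Let $\sigma$ act by the identity on $(-\infty,0]$, by $\xi\mapsto2\xi$ on $[0,1]$, and by $\xi\mapsto\xi+1$ on $[1,\infty)$. Interpret $g^-$ and $g^+$ as the functions $g_{(-\infty,0)}$ and $g_{[0,\infty)}$ on $\mathbb R$. Then (\ref{W1}) holds, and (\ref{W2}) holds because $\sigma$ and $\tau$ agree on $[1,\infty)$. We obtain a homomorphism $W(\Lambda)\to\Lambda^{\mathbb R}\rtimes\mathrm{Homeo}(\mathbb R)$. Identify functions on $\Z$ with functions constant on each $[i,i+1)$. The homomorphism then maps $\la\Lambda^-,\Lambda^+,\tau\ra$ onto $\calS(\Lambda)$, and we must show that it is injective on this subgroup.

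Write $y_j=y^{\tau^j}$. We first show that $y_j^\sigma=y_{j+1}$ for $j\geq1$ and all $y$ in (\ref{W2}), by the usual induction for Thompson's group~\cite{CFP}. The cases $j=1,2$ are given. For $j\geq3$, conjugating $y_2=y_1^{\sigma}$ by $\tau^{j-2}$ gives $y_j=y_{j-1}^{\sigma_{j-2}}$. By induction, $y_j^\sigma=y_j^{\sigma_{j-1}}=y_{j+1}$.

Conjugating the last relation of (\ref{W1}) by powers of $\sigma$ and $\tau$, and using $[\Lambda^-,\Lambda^+]=1$, we find that $\Lambda_i^-$ commutes with $\Lambda_j^+$ whenever $i\leq j$. The first relation shows that $g_i^-g_i^+$ does not depend on $i$, for any $g\in\Lambda$. So we may put
$$
\epsilon_i(g)=g_i^+(g_{i+1}^+)^{-1}=(g_i^-)^{-1}g_{i+1}^-.
$$
By the first expression, $\epsilon_i(g)$ commutes with $\Lambda_j^-$ for $j\leq i$. By the second, it commutes with $\Lambda_j^+$ for $j>i$. It follows that $\epsilon_i$ is a homomorphism, and that $\epsilon_i(\Lambda)$ commutes with $\epsilon_j(\Lambda)$ for $j>i$. The subgroup generated by all $\Lambda_i^\pm$ with $|i|\leq p$ is therefore the image of the direct product
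$$
\Lambda_{-p}^-\times\epsilon_{-p}(\Lambda)\times\cdots\times\epsilon_{p-1}(\Lambda)\times\Lambda_p^+.
$$
This product maps injectively to $\Lambda^{\mathbb R}$, since its factors go faithfully to functions with disjoint supports. Every element of $\la\Lambda^-,\Lambda^+,\tau\ra$ is a power of $\tau$ times an element of such a subgroup. The lemma follows.
\end{proof}

\subsection{Simplicial models made of words}
From now on $\Sigma=V\sqcup\bar V\sqcup\{q\}$, where $V$ is a finite set and $\bar V$ is a copy of $V$. A word has \emph{bidegree} $(n,k)$ if it has $n$ letters from $V$ and $k$ letters $q$. Barred letters are not counted. For $0\leq i<n$, let $d_i$ delete, and $s_i$ double, the $(i+1)$st letter from $V$.

Let $\calL_1,\ldots,\calL_\ell\subseteq(V\sqcup\{q\})^*$ be regular sets closed under these operations. For each $k$, the words of bidegree $(m+1,k)$ in $\calL_j$ are the $m$-simplices of a simplicial set $X_j^k$. Let $Y^k$ be the union $\bigcup_j|X_j^k|$ with a cone attached on each $|X_j^k|$. We take the first cone point as base point. Two choices will be used.
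\begin{enumerate}
\item[(a)] Let $V=\{v\}$ and $\ell=2$. Let $\calL_1=\calL_2$ consist of the words $v^{e_0}qv^{e_1}q\cdots qv^{e_k}$ with $k\geq2$ and some $e_i=0$. These are the words with at least two letters $q$ that begin with $q$, end with $q$, or contain $qq$. For $k\geq2$ we have $X_j^k=\partial\Delta[k]$ and $Y^k=S^k$. For $k<2$ the space $Y^k$ is discrete.
\item[(b)] Let $V$ be the ordered vertex set of a connected finite simplicial complex $X$. Let $\calL_j$ consist of the nondecreasing words in the vertices of the $j$th maximal simplex. Then $Y^0\simeq X$, and $Y^k$ is discrete for $k>0$.
\end{enumerate}

We use a variant of Waldhausen's description~\cite{Wald} of the loop group. Let $\Theta_m^k$ be the graph whose vertices are $1,\ldots,\ell$ and the $m$-simplices of $\bigcup_jX_j^k$, with an edge $(j,w)$ from $j$ to $w$ whenever $w\in X_j^k$. These graphs form a simplicial space with realization $Y^k$. Put
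$$
G_m^k=\pi_1(\Theta_m^k,1).
$$
Every vertex $w$ is adjacent to some $j$. The vertices $i$ and $j$ have a common neighbor exactly when $X_i^k\cap X_j^k\neq\emptyset$, and this does not depend on $m$. So the components of the vertex $1$ realize to the base component of $Y^k$. Each of them is a $K(G_m^k,1)$, so their realization is a classifying space for the simplicial group $G^k$. Thus
\begin{equation}\label{loop}
\pi_{n-1}(G^k)\cong\pi_n(Y^k).
\end{equation}
We regard $G_m^k$ as the subgroup of closed paths at $1$ in the free group on the edges of $\Theta_m^k$.

Give $a_j^w$ the bidegree of $w$. For $g\in F^+$, let $g_{n,k}$ be its image under the retraction that kills the basis elements of bidegree other than $(n,k)$. Let $w'$ denote $w$ with its last letter from $V$ barred. For $n\geq2$ and $k\geq0$ put
\begin{align*}
\calR_{n,k}&=\{a_j^w\mid(j,w)\text{ is an edge of }\Theta_{n-1}^k\},\\
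\calR'_{n,k}&=\{a_j^{w'}\mid(j,w)\text{ is an edge of }\Theta_n^k\}.
\end{align*}
Both sets consist of elements of bidegree $(n,k)$. We identify them with the two edge sets, so that $G_{n-1}^k\leq\la\calR_{n,k}\ra$ and $G_n^k\leq\la\calR'_{n,k}\ra$. On both groups, the faces $d_0,\ldots,d_{n-1}$ are computed by applying $d_i$ to the exponents. The last face of $G_n^k$ is the restriction of the endomorphism
$$
d\colon F\to F
$$
that kills $\bar V$ and fixes the other generators. Let $\calR$ and $\calR'$ be the unions of the sets $\calR_{n,k}$ and of the sets $\calR'_{n,k}$. For each $j$ their exponents form regular sets, so Lemma~\ref{automaton} gives tests for $\la\calR\ra$ and $\la\calR'\ra$.

\subsection{A test for Moore cycles and Moore chains}
Let $g$ lie in $\la\calR_{n,k}\ra$ or in $\la\calR'_{n,k}\ra$. We express the conditions for $g$ to be a cycle or a chain by equations that do not involve $n$ or $k$.

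\smallskip
\noindent\textbf{The faces.} Define $\psi_1,\psi_2\colon F\to\calS(F)\leq W(F)$ by $\psi_2(x)=x_{(-\infty,0]}$ for all $x\in F$, and
$$
\psi_1(a_j)=(a_j)_{(-\infty,0]},\qquad
\psi_1(v)=v_{\Z\smallsetminus\{0\}}\,\tau\quad(v\in V),\qquad
\psi_1(x)=x_\Z\quad(x\in\Sigma\smallsetminus V).
$$
Conjugation by $\psi_1(v)$ conjugates by $v$ every entry of a function except the one at $0$, and then moves all entries one place to the right. In computing $\psi_1(a_j^w)$, the entry that starts at $-i$ therefore misses exactly the $(i+1)$st letter from $V$ in $w$, if there is one. Hence $\psi_1(g)$ has the value $g$ at all positions $\leq0$, the value $d_ig$ at position $n-i$ for $0\leq i<n$, and the value $1$ beyond $n$. Consequently
\begin{equation}\label{faces}
\psi_1(g)=\psi_2(g)\iff d_0g=\cdots=d_{n-1}g=1.
\end{equation}

\noindent\textbf{Closed paths.} Let
$$
\Lambda_0=\big(\Fr(\Sigma)\times\Fr(o_2,\ldots,o_\ell)\big)\ast\Fr(a_1,\ldots,a_\ell,z),\qquad o_1=1.
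$$
Let $\chi_2\colon F\to\Lambda_0$ be the inclusion. Let $\chi_1$ fix $\Sigma$ and send $a_j$ to $o_ja_jz^{-1}$. Then $\chi_1(a_j^w)=o_j\,a_j^w\,(z^w)^{-1}$, and the elements $o_2,\ldots,o_\ell$, $a_j^w$, $z^w$ freely generate a free group. Think of $o_j$ and $z^w$ as labels of vertices. The map $\chi_1$ puts before each oriented edge the label of its initial vertex, and after it the inverse label of its terminal vertex. A reduced word in the edges is fixed exactly when the labels cancel between consecutive edges and the two outermost labels are trivial. Thus
\begin{equation}\label{paths}
\chi_1(g)=\chi_2(g)\iff g\text{ is a closed path at the vertex }1.
\end{equation}

\noindent\textbf{Separating the bidegrees.} Put $\Lambda=W(F)\times\Lambda_0$ and $\eta_i=(\psi_i,\chi_i)\colon F\to\Lambda$. By Lemma~\ref{steps}, the group $W(W(\Lambda))$ contains $\calS(\calS(\Lambda))$. Hence it contains the constant functions $\Z^2\to\Lambda$, the finitely supported ones, and the two coordinate shifts $\tau_1,\tau_2$. Here $\tau_2$ is the outer shift, and $\tau_1$ is the constant function whose value is the inner shift. Form the finitely presented HNN extension
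$$
T=\la W(W(\Lambda)),\beta_1,\beta_2\mid\tau_1^{\beta_1}=\tau_1^2,\ \tau_2^{\beta_2}=\tau_2^2\ra.
$$
The letters $\beta_i$ will serve only to shorten words. Define $\hat\eta_1,\hat\eta_2\colon F\to T$ by
$$
\hat\eta_i(a_j)=\eta_i(a_j)_{\{(0,0)\}},\qquad
\hat\eta_i(x)=\eta_i(x)_{\Z^2}\,\tau_1^e\tau_2^f\quad\text{for $x\in\Sigma$ of bidegree }(e,f).
$$
Then $\hat\eta_i(a_j^w)$ is supported at the bidegree of $w$, with value $\eta_i(a_j^w)$. So for every $g\in F^+$,
\begin{equation}\label{separate}
\hat\eta_i(g)\text{ is the function }(n,k)\mapsto\eta_i(g_{n,k}).
\end{equation}

Let $J$ be either the whole set $\{(n,k)\mid n\geq2,\ k\geq0\}$ or a single point $(n,k)$ of it. In the first case let $D_J\leq T\times T$ be the diagonal. In the second case let $D_J$ be the diagonal copy of
\begin{equation}\label{DJ}
\Lambda_{\{(n,k)\}}=(\Lambda_{\{(0,0)\}})^{\tau_1^n\tau_2^k}.
\end{equation}
In both cases $D_J$ is finitely generated. We therefore have explicit tests for
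$$
H=\la\calR\ra\cap(\hat\eta_1,\hat\eta_2)^{-1}(D_J),\qquad
H'=\la\calR'\ra\cap(\hat\eta_1,\hat\eta_2)^{-1}(D_J).
$$

\begin{lem}\label{sum}
The group $d(H')$ is a normal subgroup of $H$, and
$$
H/d(H')\cong\bigoplus_{(n,k)\in J}\pi_n(Y^k).
$$
\end{lem}

\begin{proof}
Consider the epimorphisms $g\mapsto(g_{n,k})$ from free products to direct sums,
$$
\la\calR\ra\to\bigoplus\la\calR_{n,k}\ra,\qquad\la\calR'\ra\to\bigoplus\la\calR'_{n,k}\ra,
$$
with kernels $K$ and $K'$. By (\ref{faces}), (\ref{paths}), (\ref{separate}) and the injectivity of $\eta_2$, the groups $H$ and $H'$ are the full preimages of
$$
\bigoplus_{(n,k)\in J}\calZ_{n-1}G^k\qquad\text{and}\qquad\bigoplus_{(n,k)\in J}N_nG^k.
$$
The map $d$ sends $\calR'_{n,k}$ onto $\calR_{n,k}$, because faces of a simplicial set are surjective. Each of $K$ and $K'$ is the normal closure, in its free product, of the commutators of elements from distinct factors. Hence $d(K')=K$. It follows that $d(H')$ is the full preimage of $\bigoplus_J\calB_{n-1}G^k$, and (\ref{loop}) gives the result.
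\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
Apply Proposition~\ref{tests} to $d\colon F\to F$ and the above tests for $H$ and $H'$. By Lemma~\ref{sum}, we obtain a finite presentation of a group with center $\bigoplus_J\pi_n(Y^k)$. When $J$ is the whole set, choices (a) and (b) give the two direct sums in the theorem.

When $J=\{(n,k)\}$, the only data that depend on $n$ and $k$ are the generators of $D_J$. By (\ref{DJ}), the presentation is a fixed list of generators and relations, with the word $\tau_1^n\tau_2^k$ inserted at a fixed number of places. The identity $\tau_i^{2e+f}=(\tau_i^e)^{\beta_i}\tau_i^f$, for $f=0,1$, rewrites this word with length $O(\log n+\log(k+2))$. This proves (1)--(3).

For the last assertion we may assume $k\geq3$, since $\pi_n(S^2)\cong\pi_n(S^3)$ for $n\geq3$. By Serre~\cite{Serre}, for an odd prime $p$ the first $p$-torsion in $\pi_*(S^k)$ occurs in degree $k+2p-3$. The groups $\pi_{k+2p-3}(S^k)$ are therefore pairwise nonisomorphic. For large $N$, at least $\sqrt N$ of them have degree at most $N$. On the other hand, with boundedly many generators there are at most $C^\lambda$ presentations of length at most $\lambda$, for some constant $C$. So some $n\leq N$ requires length at least $(\log N)/(2\log C)$.\hfill$\Box$

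\section{Virtually Nilpotent Groups and Proof of Theorem~\ref{thmD}}\label{section5}

Let $G$ be Kan's loop group of $X$, so that $\pi_0(G)=1$. Put $m=n-1$, $c=2^n$ and $\bar G=G/\gamma_cG$, where $\gamma_i$ denotes the lower central series. As in~\cite{MW2}, we use Curtis's theorem~\cite{Curtis1}: for a connected free simplicial group $G$, the map $\pi_i(G)\to\pi_i(G/\gamma_cG)$ is an isomorphism for $i<\log_2c$. Thus $\pi_m(\bar G)\cong\pi_n(X)$.

For $y\in\bar G_{m+1}$ let $\rho_i(y)=y\,(s_id_iy)^{-1}$, and put $f=d_{m+1}\circ\rho_m\circ\cdots\circ\rho_0$.

\begin{lem}\label{boundaries}
The group $\calB_m\bar G$ is generated by the elements $f(y)$, where $y$ runs through the words of length less than $c$ in the basis of $G_{m+1}$ and its inverses.
\end{lem}

\begin{proof}
By the simplicial identities, $\rho_m\circ\cdots\circ\rho_0$ is a retraction of sets onto $N_{m+1}\bar G$. So the image of $f$ is $\calB_m\bar G$. Expanding the composite gives $f(y)=f_1(y)^{\pm1}\cdots f_p(y)^{\pm1}$ for certain homomorphisms $f_i$.

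Let $y=y_1\cdots y_l$ with $l\geq c$. In the free group on letters $x_{ij}$, consider $w=\prod_i(x_{i1}\cdots x_{il})^{\pm1}$ with the same signs. Let $\kappa_j$ be the retraction that kills $x_{1j},\ldots,x_{pj}$, and put $\Delta_j(v)=v\,\kappa_j(v)^{-1}$. The element $\Delta_1\cdots\Delta_l(w)$ is killed by every $\kappa_j$. So each nonconstant monomial of its Magnus expansion involves every $j$, and the element lies in $\gamma_l$ by Magnus's theorem~\cite[Chapter 5]{MKS}. Now substitute $x_{ij}=f_i(y_j)$. The element becomes trivial in $\bar G_m$, and this expresses $f(y)$ through the values of $f$ on proper subsequences of $y_1\cdots y_l$. Induction on $l$ completes the proof.
\end{proof}

Thus the nilpotent group $E=\bar G_m/\calB_m\bar G$ has a finite presentation on the basis of $G_m$. Its relators are the left-normed commutators of weight $c$ in that basis and the words of Lemma~\ref{boundaries}.

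Let $R$ be the free associative unital ring on symbols $\xi_x$, one for each basis element $x$ of $G_{m-1}$, modulo the monomials of degree $c$. By Magnus's theorem, $x\mapsto1+\xi_x$ embeds $\bar G_{m-1}$ in the units of $R$. Let $(e,\varepsilon)\in E\times\{\pm1\}$ act on the $i$th summand of $R^n$, $0\leq i\leq m$, as multiplication by $\varepsilon\,d_ie$. The group of Theorem~\ref{thmD} is
$$
R^n\rtimes(E\times\{\pm1\}).
$$
The finite monomial basis of $R$ and the presentation of $E$ give a finite presentation of it.

\begin{proof}[Proof of Theorem~\ref{thmD}]
The nilpotent group $E$ acts unipotently on $R^n$, so the subgroup $R^n\rtimes E$ of index two is nilpotent. Let $(v,e,\varepsilon)$ be central. It acts trivially on $R^n$, so $\varepsilon\,d_ie=1$ in $R$ for every $i$. Constant terms give $\varepsilon=1$, and then $e\in\calZ_m\bar G/\calB_m\bar G$. Commuting with $-1$ gives $v=-v$, so $v=0$. Conversely, $\calZ_m\bar G/\calB_m\bar G$ acts trivially on $R^n$ and is central in $E$ by (\ref{central}). Hence the center is $\pi_m(\bar G)\cong\pi_n(X)$.
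\end{proof}

\end{document}
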